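\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\numberwithin{equation}{section}

\def\ca{{\mathcal A}}
\def\cb{{\mathcal B}}
\def\cd{{\mathcal D}}
\def\cam{{\mathcal M}}
\def\cu{{\mathcal U}}
\def\bc{{\mathbb C}}
\def\bn{{\mathbb N}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\begin{document}

\title{An elementary proof of incompleteness for Gromov-Hausdorff
metrics on C$^{*}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Guido and Isola that
Lip-normed C$^{*}$-algebras do not form a complete space under Kerr's
matricial quantum Gromov-Hausdorff distances. A rank-one perturbation
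of the Lip-seminorm flattens a tetrahedron of states onto a square,
and a C$^{*}$-limit is excluded by the Cauchy-Schwarz inequality.
Neither injective envelopes nor the description of spaces at distance
zero are needed.

The same argument works on $\bc^{4}$, on UHF algebras, and in fact on
every infinite-dimensional Lip-normed C$^{*}$-algebra. Short proofs are
also given for the original family of counterexamples, and for the
existence of C$^{*}$-limits whose product is not inherited.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof that the space of Lip-normed
C$^{*}$-algebras is incomplete for the matricial quantum
Gromov-Hausdorff distances, a result due to Guido and Isola
\cite[Theorem 4.3]{GI}.

Rieffel's quantum Gromov-Hausdorff distance \cite{Rieffel00} compares
state spaces, and so sees only the order structure of a
C$^{*}$-algebra. Kerr \cite{Kerr} used matrix-valued states to refine it
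to a family of distances $\dist_{p}$, $1\leq p\leq\infty$, which
distinguish non-isomorphic algebras as soon as $p\geq2$. Lip-normed
operator systems are complete for $\dist_{\infty}$ \cite{GI,KL}.

The proof in \cite{GI} that C$^{*}$-algebras are not complete has three
steps. First, a sequence of Lip-seminorms on $M_{2}(\cb)$ is shown to
converge to an operator subsystem $\ca_{0}$. Next, $\ca_{0}$ is shown
not to be isomorphic to a C$^{*}$-algebra. Finally, any other limit is
ruled out by the theorems of Rieffel and Kerr that spaces at distance
zero are isomorphic. For $\cb=\bc$ the second step is easy, since a
disc is not a triangle \cite[Remark 4.16]{GI}, and this is the shortest
earlier proof known to us. That example disappears if one compares
only pure states, so Guido and Isola also treat UHF algebras, whose
pure states are dense, and there the second step uses Hamana's
injective envelope. Further examples follow from the theorem of Kerr
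and Li \cite{KL} that the limits of matrix algebras are the $1$-exact
Lip-normed operator systems. All these arguments rest on a distance
zero theorem.

We work directly with the sequence. Take four mutually orthogonal
states $\omega_{1},\dots,\omega_{4}$ and replace the Lip-seminorm $L$ by
$$
L_{n}(x)=L(x)+n\,|\omega_{1}(x)-\omega_{2}(x)-\omega_{3}(x)+\omega_{4}(x)|.
$$
The sequence is Cauchy. In a limit, the four states would become the
vertices of a square whose sides have norm $2$, and the Cauchy-Schwarz
inequality forbids this in a C$^{*}$-algebra. The complete argument
consists of section \ref{sec:os} and subsection \ref{ex1}. On
$\bc^{4}$ it needs only the definitions and the most basic properties
of states. On UHF algebras it is word for word the same, Rieffel's
compactness criterion being used to check that our seminorms are
Lip-seminorms. Arveson's extension theorem serves only to identify the
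limiting operator system, and is not needed for incompleteness.

The ingredients have known sources. Collapsing a direction by giving
it a large weight in the seminorm is the idea of \cite{GI}, whose
Example 2 flattens a triangle onto a segment. Lemma \ref{bridge} is a
case of Rieffel's bridge construction \cite[Section 5]{Rieffel00}, in
the matricial form of \cite[Section 3]{Kerr}. Lemma \ref{square} is a
case of Grothendieck's uniqueness theorem for the Jordan decomposition
\cite[Theorem 3.2.5]{Ped}, and it is known that this uniqueness can fail
for operator systems \cite[Remark 2.16]{CvS}. We prove both lemmas.
Our contribution is to notice that this failure can be produced by a
rank-one perturbation and that, since it involves just four states, it
passes to any limit by compactness.

Subsections \ref{ex2} and \ref{ex3} are independent of subsection
\ref{ex1}. They recover the limit with non-inherited product and the
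statement about $\ca_{0}$ for every $\cb$. For the latter we replace the
injective envelope by Walter's $3\times3$ matrix trick \cite{Walter},
whose use in recognising C$^{*}$-algebras among operator systems is
discussed by Goldbring and Sinclair \cite{GS}. The general theory of
Lip-ultraproducts in \cite{GI}, including the criterion for the
product to be inherited, is neither used nor reproved.

\section{Operator systems}\label{sec:os}

All C$^{*}$-algebras and order isomorphisms are unital. An operator
system $X$ is a closed self-adjoint subspace of a C$^{*}$-algebra
containing the unit. We write $UCP_{p}(X)$ for the unital completely
positive (u.c.p.) maps $X\to M_{p}(\bc)$, and $S(X)=UCP_{1}(X)$ for the
states.

\begin{Dfn}
Let $L:X\to[0,\infty]$ be a lower semicontinuous $*$-invariant seminorm
which vanishes exactly on $\bc1$, and whose \emph{Lip-elements}, those
with $L(x)<\infty$, are dense. Put
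$$
\rho_{L}(\varphi,\psi)=\sup_{L(x)\leq1}\|\varphi(x)-\psi(x)\|,
\qquad \varphi,\psi\in UCP_{p}(X).
$$
If $\rho_{L}$ induces the weak$^{*}$ topology on $S(X)$, then $L$ is a
\emph{Lip-seminorm} and $(X,L)$ is \emph{Lip-normed}.
\end{Dfn}

The last condition holds if and only if $\{L\leq1\}$ has totally
bounded image in $X/\bc1$ \cite[Theorem 1.8]{Rieffel98}; bounded subsets
of $\{L\leq1\}$ are then totally bounded. In finite dimensions the
condition is automatic.

\begin{Dfn}[\cite{Kerr}]
For Lip-normed operator systems $(X,L)$ and $(Y,K)$, let $\cam(L,K)$ be
the set of Lip-seminorms $N$ on $X\oplus Y$ such that
$\inf_{y}N(x,y)=L(x)$ and $\inf_{x}N(x,y)=K(y)$. Regard $UCP_{p}(X)$
and $UCP_{p}(Y)$ as subsets of $UCP_{p}(X\oplus Y)$, and let $h_{p}(N)$
be their Hausdorff distance for $\rho_{N}$. Then
$$
\dist_{p}(X,Y)=\inf_{N\in\cam(L,K)}h_{p}(N),\qquad
\dist_{\infty}(X,Y)=\inf_{N\in\cam(L,K)}\,\sup_{p\in\bn}h_{p}(N).
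$$
\end{Dfn}

A state $\omega$ gives the u.c.p.\ map $\omega(\cdot)1_{p}$, and the
$(1,1)$ entry of a u.c.p.\ map is a state. Hence $h_{1}\leq h_{p}$ and
\begin{equation}\label{monotone}
\dist_{1}\leq\dist_{p}\leq\dist_{\infty}.
\end{equation}

\begin{Lemma}\label{bridge}
Let $(X,L)$ and $(Y,K)$ be Lip-normed, where $Y\subseteq X$ is an
operator subsystem and $L\leq K$ on $Y$. If $\eps>0$ and a map
$P:X\to Y$ satisfy
$$
K(Px)\leq L(x),\qquad \|x-Px\|\leq\eps L(x),\qquad x\in X,
$$
then $\dist_{\infty}(X,Y)\leq\eps$.
\end{Lemma}

\begin{proof}
Put $N(x,y)=\max\{L(x),K(y),\eps^{-1}\|x-y\|\}$. If $N(x,y)\leq1$,
subtracting a multiple of $(1,1)$ brings $x$, and hence $y$, into a
fixed bounded set. Since bounded subsets of $\{L\leq1\}$ and
$\{K\leq1\}$ are totally bounded, $N$ is a Lip-seminorm. It belongs to
$\cam(L,K)$ because $N(x,Px)=L(x)$ and $N(y,y)=K(y)$. Each
$\varphi\in UCP_{p}(X)$ is contractive, so
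$\rho_{N}(\varphi,\varphi|_{Y})\leq\eps$. Finally, every element of
$UCP_{p}(Y)$ has the form $\varphi|_{Y}$. This is trivial when $Y=X$,
and is Arveson's extension theorem \cite{Paulsen} in general.
\end{proof}

\begin{Lemma}\label{collapse}
Let $(X,L)$ be Lip-normed, let $f\neq0$ be a bounded hermitian
functional on $X$ with $f(1)=0$, and put $L_{n}=L+n|f|$. Then the
Lip-elements of $\ker f$ are dense in $\ker f$, and $(X,L_{n})$ is a
$\dist_{\infty}$-Cauchy sequence of Lip-normed operator systems. It
converges to $(\ker f,L)$.
\end{Lemma}

\begin{proof}
Choose a self-adjoint Lip-element $c$ with $f(c)=1$. The bounded
projection $Px=x-f(x)c$ onto $\ker f$ preserves Lip-elements, which
gives the density. Both $L_{n}$ and $L|_{\ker f}$ are Lip-seminorms,
their unit balls being contained in that of $L$. For
$m\geq n\geq L(c)$,
$$
L_{m}(Px)=L(Px)\leq L(x)+L(c)|f(x)|\leq L_{n}(x),\qquad
\|x-Px\|\leq\frac{\|c\|}{n}L_{n}(x).
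$$
By Lemma \ref{bridge}, $(X,L_{n})$ is within $\|c\|/n$ of $(X,L_{m})$,
and also of $(\ker f,L)$.
\end{proof}

\section{C$^{*}$-algebras}

\subsection{The completeness problem}

The following notion from \cite{GI} enters only the second part of the
theorem.

\begin{Dfn}
Let $(\ca_{n},L_{n})$ be a Cauchy sequence of Lip-normed
C$^{*}$-algebras, $R_{n}$ half the diameter of $S(\ca_{n})$, and $\cu$ a
free ultrafilter on $\bn$. Consider the bounded sequences
$x_{n}\in\ca_{n}$ with
$\sup_{n}\max\{\|x_{n}\|/R_{n},L_{n}(x_{n})\}<\infty$. The image of their
uniform closure in the C$^{*}$-ultraproduct $\prod_{\cu}\ca_{n}$ is the
\emph{Lip-ultraproduct}. The C$^{*}$-structure is \emph{inherited} by
the limit if this image is a subalgebra for some $\cu$.
\end{Dfn}

\begin{Thm}[Guido--Isola]\label{noncompl}
$(i)$ For every $p\in\bn\cup\{\infty\}$, the space of equivalence
classes of Lip-normed C$^{*}$-algebras is incomplete for $\dist_{p}$.
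Indeed, there is a $\dist_{\infty}$-Cauchy sequence which has no
C$^{*}$-algebra as a limit for any $\dist_{p}$, and whose limit as an
operator system is not order isomorphic to a C$^{*}$-algebra.

$(ii)$ A sequence of Lip-normed C$^{*}$-algebras may converge for
$\dist_{\infty}$ to a Lip-normed C$^{*}$-algebra without the
C$^{*}$-structure being inherited.
\end{Thm}

\subsection{Counterexamples}

The first two examples prove the two parts of Theorem \ref{noncompl}.
The third deals with the particular family used in \cite{GI}.

\subsubsection{Example 1}\label{ex1}

Let $(\ca,L)$ be any Lip-normed C$^{*}$-algebra containing a
self-adjoint element $h$ with at least four points in its spectrum, for
instance $\bc^{4}$ with $L(x)=\max_{i,j}|x_{i}-x_{j}|$. Extend the
evaluations at four such points from $C^{*}(1,h)$ to states
$\omega_{1},\dots,\omega_{4}$ of $\ca$, and set
$$
f=\omega_{1}-\omega_{2}-\omega_{3}+\omega_{4},\qquad L_{n}=L+n|f|.
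$$
By functional calculus $f\neq0$, and there are self-adjoint contractions
$a,b$ with
\begin{equation}\label{ab}
(\omega_{i}(a))_{i}=(1,-1,1,-1),\qquad
(\omega_{i}(b))_{i}=(1,1,-1,-1).
\end{equation}
Both lie in $\ker f$. By Lemma \ref{collapse}, $(\ca,L_{n})$ is
$\dist_{\infty}$-Cauchy with limit $(\ker f,L)$. In view of
(\ref{monotone}), Theorem \ref{noncompl} $(i)$ follows from the next
statement.

\begin{Thm}\label{main}
The sequence $(\ca,L_{n})$ does not converge for $\dist_{1}$ to any
Lip-normed C$^{*}$-algebra, and $\ker f$ is not order isomorphic to any
C$^{*}$-algebra.
\end{Thm}

\begin{Lemma}\label{square}
If states $\psi_{1},\dots,\psi_{4}$ of a C$^{*}$-algebra $\cd$ satisfy
$\psi_{1}-\psi_{2}=\psi_{3}-\psi_{4}$ and $\|\psi_{1}-\psi_{2}\|=2$, then
$\psi_{1}=\psi_{3}$.
\end{Lemma}

\begin{proof}
Let $g=\psi_{1}-\psi_{2}$. Choose self-adjoint contractions $s_{k}$ with
$g(s_{k})\to2$, and put $e_{k}=(1+s_{k})/2$. Then
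$\psi_{1}(1-e_{k})\to0$ and $\psi_{2}(e_{k})\to0$. For a state $\psi$ and
$0\leq e\leq1$, the Cauchy-Schwarz inequality gives
$|\psi(ez)|^{2}\leq\psi(e)\|z\|^{2}$. Hence
$$
\psi_{1}(z)-g(e_{k}z)=\psi_{1}((1-e_{k})z)+\psi_{2}(e_{k}z)\to0,
\qquad z\in\cd.
$$
Since also $g=\psi_{3}-\psi_{4}$, the same computation gives
$\psi_{3}(z)-g(e_{k}z)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the sequence converges to a Lip-normed C$^{*}$-algebra
$(\cd,K)$. Choose $N_{n}\in\cam(L_{n},K)$ with
$h_{1}(N_{n})<\delta_{n}\to0$, and states $\psi_{i,n}$ of $\cd$ with
$\rho_{N_{n}}(\omega_{i},\psi_{i,n})<\delta_{n}$. Passing to a
subsequence, we may assume that $\psi_{i,n}\to\psi_{i}$ in the compact
space $(S(\cd),\rho_{K})$, for $i=1,\dots,4$. As
$\rho_{N_{n}}\leq\rho_{K}$ on $S(\cd)$, we may enlarge the null sequence
$\delta_{n}$ so that $\rho_{N_{n}}(\omega_{i},\psi_{i})\leq\delta_{n}$.
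For self-adjoint $x\in\ca$, $y\in\cd$ with $N_{n}(x,y)\leq1$ we then have
\begin{equation}\label{close}
|\omega_{i}(x)-\psi_{i}(y)|\leq\delta_{n},\qquad
\|y\|\leq\|x\|+\delta_{n},
\end{equation}
the latter because each state of $\cd$ is within $\delta_{n}$ of a state
of $\ca$.

Let $y\in\cd$ be self-adjoint with $K(y)<1$. There are $x_{n}\in\ca$ with
$N_{n}(x_{n},y)\leq1$, and by taking real parts we may choose them
self-adjoint. Since $n|f(x_{n})|\leq L_{n}(x_{n})\leq1$,
(\ref{close}) gives
$$
|(\psi_{1}-\psi_{2}-\psi_{3}+\psi_{4})(y)|\leq4\delta_{n}+1/n\to0.
$$
Such $y$ span a dense subspace, so $\psi_{1}-\psi_{2}=\psi_{3}-\psi_{4}$.

Now let $x\in\ker f$ be self-adjoint with $L(x)<1$. Since
$L_{n}(x)=L(x)$, there are self-adjoint $y_{n}\in\cd$ with
$N_{n}(x,y_{n})\leq1$, and (\ref{close}) gives
$$
|(\omega_{i}-\omega_{j})(x)|=\lim_{n}|(\psi_{i}-\psi_{j})(y_{n})|
\leq\|\psi_{i}-\psi_{j}\|\,\|x\|.
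$$
By scaling and density, the inequality between the outer terms holds
for all self-adjoint $x\in\ker f$. Taking $x=a$ and $x=b$ we obtain
$\|\psi_{1}-\psi_{2}\|=\|\psi_{1}-\psi_{3}\|=2$. This contradicts Lemma
\ref{square}.

Finally, if $\Phi:\cd\to\ker f$ were an order isomorphism, then
$\Phi^{-1}(a)$ and $\Phi^{-1}(b)$ would be self-adjoint contractions, and
by (\ref{ab}) the states $\psi_{i}=\omega_{i}\circ\Phi$ would contradict
the same lemma.
\end{proof}

\begin{rem}
A UHF algebra contains a copy of $\bc^{4}$ and admits Lip-seminorms
\cite{CI}, so the example includes algebras with dense pure states.
More generally, every infinite-dimensional C$^{*}$-algebra has a
self-adjoint element with infinite spectrum
\cite[Exercises 4.6.12--4.6.14]{KR}. The construction therefore applies
to every Lip-seminorm on every such algebra.
\end{rem}

\subsubsection{Example 2}\label{ex2}

Up to the choice of seminorm this is Example 2 of \cite{GI}, which now
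becomes a case of Lemma \ref{collapse}. On $\bc^{3}$ take
$$
L(x)=\max_{i,j}|x_{i}-x_{j}|,\qquad
f(x)=\frac{x_{1}+x_{2}}{2}-x_{3},\qquad L_{n}=L+n|f|.
$$
The map $(\alpha,\beta)\mapsto(\alpha,\beta,\frac{\alpha+\beta}{2})$ from
$\bc^{2}$ onto $\ker f$ is u.c.p., its coordinates being states, and so
is its inverse. Thus $(\bc^{3},L_{n})$ converges for $\dist_{\infty}$ to
the C$^{*}$-algebra $\bc^{2}$ with the seminorm $|\alpha-\beta|$.

Here $R_{n}=1/2$, since $\rho_{L_{n}}\leq\rho_{L}\leq1$ on states and
$L_{n}(1,-1,0)=2$. For any free ultrafilter $\cu$, taking limits along
$\cu$ identifies the ultraproduct with the algebra $\bc^{3}$. If
$L_{n}(x^{(n)})$ is bounded then $f(x^{(n)})\to0$, while $L_{n}(x)=L(x)$
for each fixed $x\in\ker f$. So the Lip-ultraproduct is $\ker f$, which
contains $(1,-1,0)$ but not its square. This proves Theorem
\ref{noncompl} $(ii)$.

\subsubsection{Example 3}\label{ex3}

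Let $(\cb,L)$ be a Lip-normed C$^{*}$-algebra, fix $R>0$, and put
$\|z\|_{L}=\max\{\|z\|/R,L(z)\}$. Let $\ca_{0}\subset M_{2}(\cb)$ consist
of the matrices $x=(x_{ij})$ with $x_{11}=x_{22}$. On $M_{2}(\cb)$
define
$$
\|x\|_{n}=\max\Big\{\Big\|\frac{x_{11}+x_{22}}{2}\Big\|_{L},\
n\Big\|\frac{x_{11}-x_{22}}{2}\Big\|_{L},\
\|x_{12}\|_{L},\ \|x_{21}\|_{L}\Big\}
$$
and $L^{n}(x)=\inf_{\lambda\in\bc}\|x-\lambda1\|_{n}$. The set
$\{L^{n}\leq1\}$ is the sum of $\bc1$ and the compact set
$\{\|\cdot\|_{n}\leq1\}$, so $L^{n}$ is a Lip-seminorm. This is the
family of Example 1 in \cite{GI}, where $R$ is half the diameter of
$S(\cb)$.

\begin{Thm}[{\cite[Theorems 4.12 and 4.13]{GI}}]
The sequence $(M_{2}(\cb),L^{n})$ has $\dist_{\infty}$-limit
$(\ca_{0},L^{1})$, and no C$^{*}$-algebra is completely order isomorphic
to $\ca_{0}$.
\end{Thm}

\begin{proof}
Let $P$ replace both diagonal entries by their average. We have
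$L^{n}=L^{1}$ on $\ca_{0}$, $L^{1}(Px)\leq L^{n}(x)$ and
$\|x-Px\|\leq(R/n)L^{n}(x)$, so Lemma \ref{bridge} gives the convergence.

Suppose that $\Phi:\cd\to\ca_{0}$ is a complete order isomorphism from a
C$^{*}$-algebra. The self-adjoint unitaries
$u=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$v=\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$ lie in
$\ca_{0}$, so $u=\Phi(x)$ and $v=\Phi(y)$ for self-adjoint contractions
$x,y$. Put $w=\Phi(xy)$. Applying $\Phi$ entrywise to the positive matrix
$(1,x,y)^{*}(1,x,y)+\diag(0,1-x^{2},1-y^{2})$, we get
$$
T=\begin{pmatrix}1&u&v\\u&1&w\\v&w^{*}&1\end{pmatrix}\geq0.
$$
The column $\xi=(v,0,-1)^{t}$ satisfies $T\xi=(0,uv-w,0)^{t}$. Thus
$\xi^{*}T\xi=0$, and positivity forces $T\xi=0$. Hence
$\diag(i,-i)=uv=w\in\ca_{0}$, which is false.
\end{proof}

\end{document}
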